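\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmu}{\widetilde{\mu}}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Conv}{Conv}

\title[Ehrhart Equivalence and Borel Equidecomposability]{Ehrhart Equivalence and Finite Borel Equidecomposability of Convex Bodies}
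\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two convex bodies in $\R^n$, $n\ge2$, have the same Ehrhart function if and only if one can be cut into \emph{finitely many Borel pieces} which affine unimodular maps reassemble into the other. No rationality is assumed, no null set is discarded, and the result extends to non-convex polytopes and to a large class of bounded sets. Turner and Wu showed that the corresponding statement with rational simplices as pieces fails for triangles, and conjectured that it becomes true for unrestricted, possibly infinite, decompositions. Our theorem proves their conjecture for full-dimensional polytopes in every dimension $n\ge 2$ and shows that infinitely many pieces are never needed. The main step is an exact treatment of null sets, which combines quantitative equidistribution on the torus with the Lov\'asz local lemma.
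\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper identifies the Ehrhart function as the complete invariant of a finite cut-and-paste problem. We recall the two notions involved, state our results, and then describe the plan of the proof.

\subsection{Ehrhart Theory}

The \emph{Ehrhart function} of a bounded set $A\subset\R^n$ is
\[
\ehr_A(t)=|tA\cap\Z^n|,\qquad t=1,2,\dots,
\]
and two sets with the same Ehrhart function are \emph{Ehrhart equivalent}. For a rational polytope this function is a quasi-polynomial \cite{ehrhart}. If the boundary of $A$ is null, then $\ehr_A(t)/t^n\to\vol(A)$.

The \emph{denominator} of $p\in\Q^n$ is the least $q\ge1$ with $qp\in\Z^n$. Points outside $\Q^n$ are called \emph{irrational}. Since $\ehr_A(t)$ counts the points of $A$ whose denominator divides $t$, two sets are Ehrhart equivalent exactly when they contain equally many points of each denominator.

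\begin{example}\label{ex:intro}
The triangles
\[
T_{(1,2)}=\tfrac15\Conv((1,0),(0,1),(1,1)),\qquad T_{(1,4)}=\tfrac15\Conv((2,0),(1,1),(2,1))
\]
are Ehrhart equivalent \cite{TW}. There are also coincidences between rational and irrational polygons. If $\alpha=(3+\sqrt5)/2$, then $\Conv((0,0),(\alpha,0),(0,1/\alpha))$ is Ehrhart equivalent to $\Conv((0,0),(1,0),(0,1))$; see \cite{CLS}.
\end{example}

\subsection{Discrete Equidecomposability}

The affine unimodular group $G=GL_n(\Z)\ltimes\Z^n$ preserves volume and denominators. The following relation therefore preserves the Ehrhart function.

\begin{definition}[finite and Borel equidecomposability]
Sets $A,B\subset\R^n$ are \emph{finitely equidecomposable} if there are sets $A_1,\dots,A_r$ and maps $g_1,\dots,g_r\in G$ such that
\[
A=\bigsqcup_{i=1}^rA_i\qquad\text{and}\qquad B=\bigsqcup_{i=1}^rg_i(A_i).
\]
They are \emph{Borel equidecomposable} if these finitely many pieces can be taken to be Borel sets, and \emph{discretely equidecomposable} if they can be taken to be relatively open rational simplices.
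\end{definition}

Haase and McAllister \cite[Question 4.1]{HM} asked whether Ehrhart equivalence of polytopes is always explained by discrete equidecomposability. For lattice polytopes the answer is yes. This was proved by Erbe, Haase and Santos \cite{EHS} in dimension $3$, and recently by Liu, Tang and Tao \cite{LTT} in all dimensions. For rational polytopes the answer is no: Turner and Wu \cite{TW} found an invariant, the weight, which separates $T_{(1,2)}$ from $T_{(1,4)}$.

\subsection{Results}

Turner and Wu also observed that their two triangles, each with one edge removed, can be matched by infinitely many shears. This led them to the following conjecture, which we paraphrase.

\begin{conjecture}[Turner--Wu \cite{TW}]\label{conj}
Ehrhart equivalent polygons become equidecomposable under $G$ once the pieces are no longer required to be rational simplices or to be finite in number.
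\end{conjecture}

If nothing at all is asked of the pieces, one can match the points of each $G$-orbit separately, since infinite orbits are dense modulo $\Z^n$. Such a bijection has no reason to be measurable or to use only finitely many maps. We show that both properties can be had at once. A \emph{convex body} is a compact convex set with non-empty interior.

\begin{theorem}[Main Result 1]\label{thm:main1}
Let $n\ge2$, and let each of $A,B\subset\R^n$ be a convex body or a finite union of convex bodies. Then $A$ and $B$ are Ehrhart equivalent if and only if they are Borel equidecomposable.

In that case, for every $\eta>0$, the finitely many pieces can be chosen so that those which are open rational cubes have total volume greater than $\vol(A)-\eta$.
\end{theorem}

The theorem applies to both pairs in Example \ref{ex:intro}, with no edge removed. It implies that a $G$-invariant, finitely additive function on bounded Borel sets, with values in any abelian group, sees only the Ehrhart function of a convex body. In particular, the weight of Turner and Wu has no such extension. The presence of cubes also answers their question whether $T_{(1,2)}$ and $T_{(1,4)}$ admit what they call a tractable equidecomposability relation \cite[Section 5]{TW}.

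Convexity matters only near rational points of small denominator.

\begin{definition}[corners and full sets]
A \emph{corner} at a point $p$ is the interior of an $n$-simplex having $p$ as a vertex. For bounded $A\subset\R^n$, let $D(A)$ be the set of denominators of the rational points of the closure $\overline A$. We call $A$ \emph{full} if it has non-empty interior and, for each $q\in D(A)$, contains a corner at some point of denominator $q$.
\end{definition}

Every bounded set containing the standard simplex is full, however wild the rest of it may be. Taking closures of the pieces shows that finitely equidecomposable sets satisfy $D(A)=D(B)$.

\begin{theorem}[Main Result 2]\label{thm:main2}
Let $n\ge2$, and let $A,B\subset\R^n$ be full sets with $D(A)=D(B)$.
\begin{enumerate}
\item $A$ and $B$ are finitely equidecomposable if and only if $\ehr_A=\ehr_B$.
\item If $A$ and $B$ are Borel, they are Borel equidecomposable if and only if $\ehr_A=\ehr_B$ and $\vol(A)=\vol(B)$.
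\end{enumerate}
\end{theorem}

Part (1) is a unimodular counterpart of the Banach--Tarski theorem \cite{BT}. Theorem \ref{thm:main1} is a counterpart of the Borel circle squaring of Marks and Unger \cite{MU}, whose proof uses generic translations, which $G$ lacks.

The closest method is that of Grabowski, M\'ath\'e and Pikhurko \cite{GMP}. They combine a spectral gap with the matching theorem of Lyons and Nazarov \cite{LN} to obtain equidecompositions that are Borel \emph{off a null set}, and we follow them in Section \ref{sec:matching}. Our main task is to deal with the null set. No general principle does this, because Hall's theorem and the local lemma both fail in the Borel setting \cite{marks,CJMST}. For related recent work on Borel paradoxical decompositions and on the Borel Ruziewicz problem, see \cite{BBW,slutsky}.

\subsection{Outline}

\begin{remark}
From now on $n\ge2$. If $\Sigma$ is a finite set of transformations, a \emph{$\Sigma$-map} is a map $\varphi$ with $\varphi(x)\in\Sigma x$ for every $x$ in its domain. Two sets are finitely equidecomposable exactly when there is a bijective $\Sigma$-map between them for some finite $\Sigma\subset G$. If the sets and the map are Borel, so are the pieces.
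\end{remark}

\begin{itemize}
\item Section \ref{sec:torus} studies the action of $SL_n(\Z)$ on the torus. It shows that a small closed set which retains a random walk too well is finite.
\item Section \ref{sec:null} is the core of the paper. It shows that the irrational points of a small open set can be sent into a prescribed region, by a Borel map whose multiplicity depends only on $n$.
\item Section \ref{sec:matching} matches the rational points of large denominator, and almost all irrational points, using one finite set of maps.
\item Section \ref{sec:proof} proves the main results, treats polytopes of lower dimension, and discusses the hypotheses.
\item Section \ref{sec:questions} lists open questions.
\end{itemize}

\section{The Unimodular Action on the Torus}\label{sec:torus}

\subsection{Definitions and Background}

Let $\Gamma=SL_n(\Z)$ act on $\T=\R^n/\Z^n$. Write $\pi\colon\R^n\to\T$ for the projection and $\lambda$ for the Haar probability measure. Distances and operator norms come from the maximum norm, and $K^{(r)}$ is the closed $r$-neighborhood of $K$. Corners in $\T$ are projections of corners in $\R^n$. Put $\T[m]=\frac1m\Z^n/\Z^n$.

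The points of $\T$ of denominator $q$ form one $\Gamma$-orbit $O_q$. Let $\mu_q$ be the uniform probability measure on it. For $\xi\in\Z^n$ put $\chi_\xi(x)=e^{2\pi i\,\xi\cdot x}$. If $\xi\ne0$, M\"obius inversion bounds $|\sum_{x\in O_q}\chi_\xi(x)|$ by $\sum_{d\mid\xi}d^n$, independently of $q$. Hence $\mu_q\to\lambda$ weakly.

Let $S\subset\Gamma$ consist of the identity and the elementary matrices $I\pm e_{ij}$, $i\neq j$, and put
\[
Pf(x)=\frac1{|S|}\sum_{s\in S}f(sx).
\]
Then $P^t\one_E(x)$ is the probability that $gx\in E$, where $g\in S^t$ is a product of $t$ independent uniform elements of $S$. The matrices $g$ and $g^{-1}$ have the same law, and both have norm at most $2^t$.

We use two deep results. The first follows from Kazhdan's property (T) if $n\ge3$ and from Selberg's theorem if $n=2$; see \cite[Chapters 3 and 4]{lubotzky}.

\begin{theorem}[Kazhdan, Selberg]\label{thm:gap}
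There is $\rho\in(0,1)$ such that $\|Pf\|\le\rho\|f\|$ for all $q$ and all $f\in L^2(\mu_q)$ of mean zero.
\end{theorem}

Testing on continuous functions and letting $q\to\infty$ gives the same bound for $\lambda$. So if $\mu$ is $\lambda$ or any $\mu_q$, then $\|P^t\one_E-\mu(E)\|_{L^2(\mu)}^2\le\rho^{2t}\mu(E)$ for all Borel $E$. Chebyshev's inequality gives two consequences, for Borel sets $E,E'$ and $\theta>0$:
\begin{gather}
P^t\one_{E'}\ge\theta\text{ on }E,\quad\mu(E')\le\theta/2\quad\Longrightarrow\quad\mu(E)\le4\theta^{-2}\rho^{2t}\mu(E'),\label{eq:small}\\
\mu(E)\,\mu(\T\setminus S^tE)\le\rho^{2t}.\label{eq:large}
\end{gather}

The second result is \cite[Theorem A]{BFLM}, in the form of \cite[Theorem 1.2]{HS}. It applies because $S$ is a finite symmetric generating set of $SL_n(\Z)$.

\begin{theorem}[Bourgain--Furman--Lindenstrauss--Mozes]\label{thm:BFLM}
There are $a,C_0>0$ with the following property. Let $x\in\T$, $\xi\in\Z^n\setminus\{0\}$, $0<s<1/2$ and $t\ge C_0\log(\|\xi\|/s)$. If $|P^t\chi_\xi(x)|\ge s$, then $x$ is within $e^{-at}$ of a rational point of denominator at most $(\|\xi\|/s)^{C_0}$.
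\end{theorem}

\begin{lemma}\label{lem:escape}
There are $c,C_1>0$ with the following property. If a closed set $K\subset\T$ is not a finite set of rational points, then for arbitrarily large $t$ there is $x\in K$ with
\[
P^t\one_K(x)\le\lambda(K^{(r)})+C_1r,\qquad\text{where } r=e^{-ct}.
\]
\end{lemma}

\begin{proof}
Call $x$ \emph{$t$-approximable} if it is within $e^{-at}$ of a rational point $p_t$ of denominator at most $e^{at/3}$. Let $t_0$ be large, and suppose $x$ is $t$-approximable for all $t\ge t_0$. If $p_t\ne p_{t+1}$, their distance is at least $e^{-a(2t+1)/3}>2e^{-at}$, which is impossible. So $x=p_{t_0}$, and $x$ lies in a finite set of rational points depending only on $t_0$. Hence some $x\in K$ fails to be $t$-approximable for some $t\ge t_0$.

Put $b=\min(1,a/3)/C_0$. For this $x$ and $t$ we have
\[
|P^t\chi_\xi(x)|\le2\|\xi\|e^{-bt}\qquad(\xi\ne0).
\]
Indeed, this is trivial if $s=\|\xi\|e^{-bt}$ is at least $1/2$, and follows from Theorem \ref{thm:BFLM} otherwise.

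Convolve $\one_{K^{(r/2)}}$ with a fixed smooth probability density, rescaled to have support in the ball of radius $r/2$. The result $\psi$ satisfies $\one_K\le\psi\le\one_{K^{(r)}}$ and $|\widehat\psi(\xi)|=O((1+r\|\xi\|)^{-n-2})$. Summing its Fourier series gives
\[
P^t\one_K(x)\le\lambda(K^{(r)})+O(r^{-n-1}e^{-bt}).
\]
Take $c=b/(n+2)$.
\end{proof}

If $K$ is invariant, then $P^t\one_K=1$ on $K$, and we recover a well-known fact.

\begin{corollary}\label{cor:invariant}
A proper closed $\Gamma$-invariant subset of $\T$ is a finite set of rational points.
\end{corollary}

\subsection{Small Traps are Finite}

We need a version of Corollary \ref{cor:invariant} in which only an exponentially small proportion of the walk returns to the set. Put $\kappa=\log_2(1/\rho)$, and fix once and for all
\[
0<\varepsilon<\min\left(c,\ c\kappa,\ \tfrac12\log(1/\rho)\right).
\]

\begin{definition}[trap]
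For an integer $\ell\ge1$ write $\tau=e^{-\varepsilon\ell}$. A closed set $K\subset\T$ is an \emph{$\ell$-trap} if $P^{2\ell}\one_K\ge\tau^2$ at every point of $K$.
\end{definition}

\begin{proposition}\label{prop:trap}
For all sufficiently large $\ell$ the following holds. If $W\subset\T$ is closed and $\lambda(W)<\tau^2/2$, then there is $m$ such that every $\ell$-trap contained in $W$ lies in $\T[m]$.
\end{proposition}

\begin{proof}
Take $\ell$ so large that $4\tau^{-4}\rho^{2\ell}\le1$. Let $K$ be the closure of the union of all $\ell$-traps in $W$. Since $P^{2\ell}\one_K$ is upper semicontinuous, $K$ is an $\ell$-trap. We show that it is a finite set of rational points.

Elements of $S^{2\ell}$ have norm at most $4^\ell$, so $P^{2\ell}\one_{K^{(4^\ell r)}}\ge\tau^2$ on $K^{(r)}$. For small $r$ we have $\lambda(K^{(4^\ell r)})\le\tau^2/2$, and \eqref{eq:small} gives
\[
\lambda(K^{(r)})\le4\tau^{-4}\rho^{4\ell}\lambda(K^{(4^\ell r)})\le4^{-\ell\kappa}\lambda(K^{(4^\ell r)}).
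\]
By iteration, $\lambda(K^{(r)})=O(r^\kappa)$ as $r\to0$.

On the other hand, $P^{2\ell}\one_K\ge\tau^2\one_K$, and $P\one_K\ge|S|^{-1}\one_K$ because $I\in S$. Hence $P^t\one_K\ge|S|^{-2\ell}e^{-\varepsilon t}$ on $K$ for every $t$. If $K$ were not a finite set of rational points, Lemma \ref{lem:escape} would give $e^{-\varepsilon t}=O(e^{-c\kappa t}+e^{-ct})$ for arbitrarily large $t$. This contradicts the choice of $\varepsilon$.
\end{proof}

\subsection{Targets}

Finitely many maps cannot move all points near a finite orbit far from that orbit. We must therefore keep track of the denominators that our sets avoid. Fix a set $D$ containing all but finitely many positive integers; later $D=D(A)=D(B)$. Put
\[
F=\bigcup_{q\notin D}O_q,\qquad X_r=\{x\in\T:\dist(x,F)\ge r\},
\]
with $X_r=\T$ if $F$ is empty. As $F$ is invariant, $S^\ell X_r\subset X_{2^{-\ell}r}$.

\begin{definition}[target]
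An open set $V\subset\T$ is a \emph{target} if, for each $q\in D$, it contains a corner at a point of $O_q$. We write $F_V=\T\setminus\Gamma V$.
\end{definition}

By Corollary \ref{cor:invariant}, $F_V$ is a finite invariant set of rational points. If $A$ is full and $D(A)=D$, then $\pi(\Int A)$ is a target, and $\pi(\overline A)$ is a compact set disjoint from $F$.

\begin{lemma}\label{lem:directions}
Let $p\in O_q$, let $v\in\R^n\setminus\{0\}$, and let $\mathcal C\subset\R^n$ be a non-empty open cone. The stabilizer of $p$ in $\Gamma$ sends $v$ to infinitely many different directions in $\mathcal C$.
\end{lemma}

\begin{proof}
Choose an integer vector $w\in\mathcal C$ not parallel to $v$, and an integer linear form $f$ with $f(w)=0<f(v)$. The maps $x\mapsto x+jqf(x)w$ lie in $\Gamma$ and fix $p$. They send $v$ to distinct directions, which tend to that of $w$ as $j\to\infty$.
\end{proof}

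\begin{lemma}[logarithmic covering]\label{lem:cover}
For each target $V$ there is a constant $c_V$ with the following property. For every integer $j\ge1$ there is $H\subset\Gamma$ such that
\[
X_{2^{-j}}\setminus F_V\subset H^{-1}V,\qquad|H|\le c_Vj,\qquad\|h^{\pm1}\|\le c_V2^j\quad(h\in H).
\]
\end{lemma}

\begin{proof}
A point outside $F_V$ has a neighborhood inside one translate $\gamma V$. Now let $p\in F_V\setminus F$. Then $V$ contains a corner at a point $p'$ of the orbit of $p$. By Lemma \ref{lem:directions} and compactness of the sphere, finitely many elements fixing $p'$ suffice to send every direction into the open cone spanned by this corner. So a punctured neighborhood of $p'$, and hence one of $p$, is covered by finitely many translates $\gamma V$. By compactness, each set $X_r\setminus F_V$ with $r>0$ is covered by finitely many translates. This finishes the proof if $F$ is empty.

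Otherwise choose $m$ with $F\subset\T[m]$, put $r_0=1/(10m)$, and choose a finite $H_0$ with $X_{r_0}\setminus F_V\subset H_0^{-1}V$. A point of $X_{2^{-j}}\setminus X_{r_0}$ has the form $x=p+v$, with $p\in F$ and $2^{-j}\le\|v\|<r_0$. Choose coordinates $\alpha\ne\beta$ with $|v_\beta|=\|v\|$, and an integer $i$ with $2r_0\le2^i\|v\|<4r_0$. Then $1\le i\le j$, and $u=I+2^ie_{\alpha\beta}$ satisfies
\[
r_0\le\|uv\|\le5r_0=\frac1{2m}.
\]
Since $up\in\T[m]$, the point $ux$ is at distance at least $r_0$ from $\T[m]$, so it lies in $X_{r_0}$. Let $H$ be the union of $H_0$ and the sets $H_0u$ for these at most $n^2j$ matrices $u$.
\end{proof}

\begin{lemma}[many disjoint copies]\label{lem:copies}
For every target $V^*$ and every $m\ge1$, there are a target $V$, a finite set $\Sigma\subset\Gamma$, and $m$ injective Borel $\Sigma$-maps $V\to V^*$ with pairwise disjoint images.
\end{lemma}

\begin{proof}
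An irrational point $x$ has a dense orbit, so there are $\gamma_1,\dots,\gamma_m\in\Gamma$ for which the $\gamma_ix$ are distinct points of $V^*$. Choose a small open box $V_0\ni x$, with no rational point on its boundary, such that the sets $\gamma_i\overline{V_0}$ are disjoint and lie in $V^*$.

Only finitely many $q\in D$ have $O_q\cap V_0=\emptyset$. For each of them choose a corner in $V^*$ at a point $p_q\in O_q$. Choose small disjoint balls about the points $p_q$ which miss $V_0$ and all the $\gamma_iV_0$. By Lemma \ref{lem:directions}, there are $\gamma_{q,1},\dots,\gamma_{q,m}$ fixing $p_q$ which send some direction to $m$ distinct directions inside the chosen corner. Let $V_q$ be a corner at $p_q$ around that direction. If it is thin and short enough, the sets $\gamma_{q,i}V_q$ are disjoint subsets of $V^*$, and they and $V_q$ lie in the ball about $p_q$.

The union $V$ of $V_0$ and the $V_q$ is a target. The $i$th map is $\gamma_i$ on $V_0$ and $\gamma_{q,i}$ on $V_q$.
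\end{proof}

\section{Null Sets Carry No Obstruction}\label{sec:null}

Our goal is to map the irrational points of a small open set into a given target $V$ with bounded multiplicity. The bound must not depend on $V$, since we will afterwards remove the multiplicity by shrinking $V$ as in Lemma \ref{lem:copies}.

\subsection{The Parameters}\label{sec:parameters}

Put $J_0=2\cdot32^n|S|$, and fix an integer $k$, depending only on $n$, with
\[
k\varepsilon/2>(n+2)\log J_0.
\]
Now let $V$ be a target and let $X\subset\T\setminus F$ be compact. For a large integer $\ell$, let $H$ be given by Lemma \ref{lem:cover} with $j=2\ell$, and put
\[
\Sigma=HS^\ell,\qquad\tau=e^{-\varepsilon\ell},\qquad\Lambda=16^\ell,\qquad J=J_0^\ell,\qquad\beta=2^{n+2}|H|\tau.
\]
Since $|H|=O(\ell)$, we have $\beta\le e^{-\varepsilon\ell/2}$ for large $\ell$. We may therefore fix $\ell$ so large that Proposition \ref{prop:trap} applies, $\tau\le1/4$, $X\subset X_{2^{-\ell}}$, and
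\begin{gather}
\|\gamma^{\pm1}\|\le\Lambda\quad(\gamma\in\Sigma),\qquad|\Sigma|(\Lambda+2)^n\le J,\label{eq:norms}\\
eJ^2(4nJ+1)^n\beta^k\le1,\qquad64|H|\rho^{2\ell}\le1.\label{eq:LLL}
\end{gather}
Finally, fix $\delta>0$ with $4\delta<\tau^2/2$ and $32|H|\delta\le1$.

In this section ``trap'' means $\ell$-trap, and $\Pr$ refers to a random product $g\in S^\ell$. By the choice of $H$,
\begin{equation}\label{eq:reach}
gx\in H^{-1}V\qquad\text{for all }x\in X\setminus F_V\text{ and }g\in S^\ell.
\end{equation}

\subsection{Moving a Compact Set Without Traps}

We cut the set into tiny cubes and move each cube by a random element of $\Sigma$. We have no control over the number of cubes, but the number of cubes that interact with a given one is independent of their size. This allows us to use the finite Lov\'asz local lemma \cite[Chapter 5]{AS}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others, and $ep(d+1)\le1$, then with positive probability none of them occurs.

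\begin{lemma}\label{lem:compact}
Let $C\subset\T$ be compact and contain no non-empty trap. Let $\Omega\subset\T$ be open, and suppose that $\Pr(gx\in H^{-1}\Omega)\ge1/2$ for every $x\in C$. Then there is a Borel $\Sigma$-map $\varphi\colon C\to\Omega$ which is at most $k$-to-one and satisfies $\lambda(\overline{\varphi(C)})\le\lambda(C)$.
\end{lemma}

\begin{proof}
Divide $\T$ into closed cubes of side $1/s$, where $s>\Lambda+1$ is a large integer. Let $\mathcal Q$ be the family of cubes that meet $C$. The conditions $hgx\in\Omega$ are open in $x$, and $C$ is compact. So for large $s$,
\begin{equation}\label{eq:options}
\Pr(hgQ\subset\Omega\text{ for some }h\in H)\ge1/2\qquad(Q\in\mathcal Q).
\end{equation}

\emph{Part I: Ordering the cubes.} For closed $K$ put $Y(K)=\{y:P^\ell\one_K(y)\ge\tau\}$. We claim that, for large $s$, every non-empty subfamily of $\mathcal Q$, with union $K$ say, has a member $Q$ such that
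\[
\Pr(gQ\text{ meets }Y(K))<1/4.
\]
Suppose not, and let $K_s$ be the unions of offending subfamilies along a sequence $s\to\infty$. After passing to a subsequence, $K_s$ converges in the Hausdorff metric to a non-empty compact set $K\subset C$. Let $x\in K$, and choose members $Q_s$ of these subfamilies which converge to $x$. Along a further subsequence, the set of $g\in S^\ell$ for which $gQ_s$ meets $Y(K_s)$ is constant. It has probability at least $1/4$.

For $g$ in this set, there are points $y_s\in Y(K_s)$ converging to $gx$. If $g'\in S^\ell$ and $g'gx\notin K$, then $g'y_s\notin K_s$ for large $s$. Hence $P^\ell\one_K(gx)\ge\tau$. It follows that $P^{2\ell}\one_K(x)\ge\tau/4\ge\tau^2$. So $K$ is a non-empty trap in $C$, a contradiction. This proves the claim.

Fix such an $s$. Removing one cube at a time, we list $\mathcal Q$ as $Q_1,Q_2,\dots$ so that $\Pr(gQ_i\text{ meets }Y(R_i))<1/4$, where $R_i=\bigcup_{j\ge i}Q_j$. Let $L_i$ be the set of $g\in S^\ell$ such that $gQ_i$ misses $Y(R_i)$ and $hgQ_i\subset\Omega$ for some $h\in H$. Fix one such $h=h(i,g)$ for each $g\in L_i$. By \eqref{eq:options}, $\Pr(g\in L_i)\ge1/4$.

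For every $y\in\T$ we have
\begin{equation}\label{eq:load}
\sum_i\Pr(g\in L_i\text{ and }y\in gQ_i)\le2^n\tau.
\end{equation}
To see this, let $i_0$ be the first index with a non-zero term. Then $y\notin Y(R_{i_0})$, so $\Pr(g^{-1}y\in R_{i_0})<\tau$. Each point lies in at most $2^n$ cubes, and \eqref{eq:load} follows.

\emph{Part II: Choosing the maps.} Independently for each $i$, draw $g_i$ from the law of $g$ conditioned on $L_i$, and put $\gamma_i=h(i,g_i)g_i\in\Sigma$. Applying \eqref{eq:load} at the points $h^{-1}y$, $h\in H$, shows that the probabilities of the independent events $y\in\gamma_iQ_i$ sum to at most $4|H|2^n\tau=\beta$. So a fixed point $y$ lies in $k$ or more of the sets $\gamma_iQ_i$ with probability at most $\beta^k$.

Call a cube $Q'$ of the grid \emph{bad} if one of its points lies in $k$ or more of the $\gamma_iQ_i$. By \eqref{eq:norms}, the image of a cube under an element of $\Sigma$ or $\Sigma^{-1}$ meets at most $(\Lambda+2)^n$ cubes. So there are at most $J$ pairs $(\gamma,i)$, $\gamma\in\Sigma$, for which $\gamma Q_i$ meets $Q'$. Lift $Q'$ to $\R^n$. Since $s>\Lambda+1$, each of these parallelepipeds has just one lift meeting $Q'$, and together these lifts are bounded by at most $2nJ$ hyperplanes.

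An arrangement of $2nJ$ hyperplanes has at most $\sum_{i\le n}2^i\binom{2nJ}{i}\le(4nJ+1)^n$ relatively open faces. Points of $Q'$ in the same face lie in the same sets $\gamma Q_i$. Hence $Q'$ is bad with probability at most $(4nJ+1)^n\beta^k$.

This event depends on at most $J$ of the variables $g_i$, and each variable affects at most $J$ such events. By \eqref{eq:LLL} and the local lemma, there is a choice with no bad cube. Define $\varphi(x)=\gamma_ix$, where $i$ is the first index with $x\in Q_i$. This map takes values in $\Omega$ and is at most $k$-to-one. Its image lies in the compact set $\bigcup_i\gamma_i(Q_i\cap C)$, which has measure at most $\lambda(C)$.
\end{proof}

\subsection{Moving a Small Open Set}

We exhaust an open set by compact layers and move them one after another. The danger is that early layers use up the places available to a later point. To prevent this, a point is moved as soon as half of its options are threatened, whether or not it belongs to the open set. Precautions of this kind are familiar from on-line routing in expanders; compare \cite{FFP}.

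\begin{theorem}\label{thm:open}
Let $V$, $X$, $\Sigma$ and $\delta$ be as in Section \ref{sec:parameters}. For every open $U\subset\T$ with $\lambda(U)\le\delta$, there is a Borel $\Sigma$-map from the set of irrational points of $U\cap X$ to $V$ which is at most $4k$-to-one.
\end{theorem}

\begin{proof}
For closed $Z\subset\T$, let
\[
Z^+=\{x:\Pr(gx\in H^{-1}Z)\ge1/2\}
\]
be the set of points threatened by $Z$. It is closed and increases with $Z$. If $\lambda(Z)\le8\delta$, then $\lambda(H^{-1}Z)\le1/4$, so \eqref{eq:small} and \eqref{eq:LLL} give
\begin{equation}\label{eq:threat}
\lambda(Z^+)\le16\rho^{2\ell}|H|\lambda(Z)\le2\delta.
\end{equation}

Write $U=\bigcup_{j\ge1}U_j$ with $U_j$ compact. We construct increasing sequences of closed sets $W_j$ and $Z_j$, starting from $W_0=Z_0=Z_{-1}=\emptyset$. They record the points already treated and the places already used. They will satisfy $W_{j-1}\subset\Int W_j$ and
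\begin{equation}\label{eq:induction}
\lambda(W_j)\le4\delta,\qquad\lambda(Z_j)\le\sum_{i=1}^j\lambda(C_i),\qquad\text{where }C_i=X\cap(W_i\setminus\Int W_{i-1}).
\end{equation}
A point lies in at most two of the layers $C_i$, so \eqref{eq:induction} implies $\lambda(Z_j)\le8\delta$.

\emph{Choosing the $j$th layer.} Let $W_j$ be a closed neighborhood of $W_{j-1}\cup U_j\cup Z_{j-1}^+$ which adds measure at most $2^{-j}\delta$. Then $W_j$ lies in the union of $U$, $Z_{j-1}^+$ and the sets added by these enlargements. By \eqref{eq:threat}, $\lambda(W_j)\le\delta+2\delta+\delta$.

\emph{Moving the $j$th layer.} By Proposition \ref{prop:trap}, there is $m=m_j$ such that $\T[m]$ contains $F_V$ and every trap in $W_j$. Cover $C_j\setminus\T[m]$ by the compact shells
\[
C_{j,i}=\{x\in C_j:\Lambda^{-3i-3}\le\dist(x,\T[m])\le\Lambda^{-3i}\},\qquad i\ge0.
\]
They overlap in null sets and contain no non-empty trap.

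Let $x\in C_{j,i}$. Since $Z_{j-2}^+\subset\Int W_{j-1}$, we have $x\notin Z_{j-2}^+$. Together with \eqref{eq:reach}, this gives $\Pr(gx\in H^{-1}\Omega)\ge1/2$ for the open set $\Omega=V\setminus Z_{j-2}$. Lemma \ref{lem:compact} now yields a Borel $\Sigma$-map
\[
\varphi_{j,i}\colon C_{j,i}\to V\setminus Z_{j-2}
\]
which is at most $k$-to-one. The closure $Z_{j,i}$ of its image has measure at most $\lambda(C_{j,i})$.

As $\T[m]$ is invariant, \eqref{eq:norms} shows that the distance from a point of $Z_{j,i}$ to $\T[m]$ lies in $[\Lambda^{-3i-4},\Lambda^{-3i+1}]$. So $Z_{j,i}$ and $Z_{j,i'}$ are disjoint when $|i-i'|\ge2$, and the set
\[
Z_j=Z_{j-1}\cup\T[m]\cup\bigcup_{i\ge0}Z_{j,i}
\]
is closed. It satisfies \eqref{eq:induction}, which completes the inductive step.

\emph{Assembling the map.} Every irrational $x\in U\cap X$ lies in some $C_{j,i}$. Put $\varphi(x)=\varphi_{j,i}(x)$ for the lexicographically first such pair. The maps of layer $j$ avoid $Z_{j-2}$, so any point of $V$ is hit from at most two layers. Within a layer it is hit from at most two shells. Hence $\varphi$ is at most $4k$-to-one.
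\end{proof}

\begin{corollary}[null sets]\label{cor:null}
Let $A,B\subset\R^n$ be full sets with $D(A)=D(B)$. There is a finite $\Sigma_0\subset G$ with the following property. For every $G$-invariant Borel null set $N\subset\R^n\setminus\Q^n$, there is a bijective $\Sigma_0$-map $A\cap N\to B\cap N$. It can be taken to be Borel if $A$ and $B$ are Borel.
\end{corollary}

\begin{proof}
Let $D=D(A)$ and $X=\pi(\overline A)$, and suppose that $\pi$ is at most $M$-to-one on $\overline A$. Apply Lemma \ref{lem:copies} to $V^*=\pi(\Int B)$ with $m=4kM$. This gives a target $V$ and injections $\iota_1,\dots,\iota_m\colon V\to V^*$. Choose the parameters of Section \ref{sec:parameters} for this $V$ and $X$. Nothing so far depends on $N$.

The null set $\pi(N)$ lies in an open set of measure at most $\delta$. With $\varphi$ from Theorem \ref{thm:open}, the Borel map $\varphi\circ\pi\colon\overline A\cap N\to V$ is at most $m$-to-one. Number the points of each fiber in lexicographic order. The numbering is Borel, because two points of a fiber are related by one of finitely many elements of $G$. Send the $i$th point of the fiber over $y$ to the lexicographically first point of $\Int B$ above $\iota_i(y)$.

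The result is a Borel injection $\overline A\cap N\to(\Int B)\cap N$. It moves each point by an element of $G$ whose linear part lies in a finite set independent of $N$. As $A$ and $B$ are bounded, the same is true of the translation parts.

Restrict this injection to $A\cap N$, and construct an injection $B\cap N\to A\cap N$ in the same way. The usual proof of the Schr\"oder--Bernstein theorem gives a bijection which agrees at each point with the first injection or with the inverse of the second. It is Borel when $A$ and $B$ are.
\end{proof}

\section{Matching Rational Points and Almost All Points}\label{sec:matching}

We now adapt the argument of \cite{GMP,LN}, treating Lebesgue measure and all large denominators at the same time. Throughout this section, $A$ and $B$ are full Borel sets with $D(A)=D(B)=D$.

\subsection{Uniform Expansion}

Let $V$ range over the two targets $\pi(\Int A)$ and $\pi(\Int B)$. Since $\mu_q\to\lambda$, there are $q_0$ and $b_0>0$ such that $\mu(V)\ge b_0$ and $\mu(F_V)=0$ for every $\mu$ in
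\[
\mathcal M=\{\lambda\}\cup\{\mu_q:q\ge q_0\}.
\]
Write $\tmu$ for the periodic lift of $\mu$ to $\R^n$. It is $G$-invariant, being either volume or a multiple of counting measure on the points of denominator $q$. Note that $\tmu(A),\tmu(B)\ge b_0$.

\begin{lemma}\label{lem:expansion}
There is a finite symmetric $\Sigma_1\subset G$ such that, for all $\mu\in\mathcal M$ and all Borel $E\subset A$,
\[
\tmu(\Sigma_1E\cap B)\ge\min\left(2\tmu(E),\tfrac23\tmu(B)\right),
\]
and the same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
It is enough to treat one direction, since $\Sigma_1$ may be enlarged. Let $V=\pi(\Int B)$, and let $\pi$ be at most $M$-to-one on $A\cup B$. Choose $\ell$ so large that $\pi(A)\subset X_{2^{-\ell}}$ and $8M|H|\rho^{2\ell}\le1$, where $H$ comes from Lemma \ref{lem:cover} with $j=2\ell$. Then choose $t$ with $4M^2|H|\rho^{2t}\le b_0/3$. Let $\Sigma_1$ contain the finitely many elements of $G$ that have linear part in $HS^\ell\cup S^t$ and send some point of $A$ into $B$.

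Put $E'=S^\ell\pi(E)$. Since $\mu(\pi(E))\ge\tmu(E)/M$, the case $\theta=1$ of \eqref{eq:small} gives
\[
\mu(E')\ge\min\left(\tfrac12,\ 2|H|\tmu(E)\right).
\]
As $E'\setminus F_V\subset H^{-1}V$, some $h\in H$ satisfies $\mu(hE'\cap V)\ge\mu(E')/|H|$. Every point of $hE'\cap V$ lifts to a point of $\Sigma_1E\cap B$. This proves the lemma when $\tmu(E)\le1/(4|H|)$.

Otherwise $\mu(\pi(E))\ge1/(4M|H|)$. By \eqref{eq:large}, the part of $B$ that does not lie above $S^t\pi(E)$ has measure at most $4M^2|H|\rho^{2t}\le\tmu(B)/3$. The rest of $B$ lies in $\Sigma_1E$.
\end{proof}

\subsection{Augmenting Paths}

The next argument is due to Lyons and Nazarov \cite{LN}, and the Borel construction in it to Elek and Lippner \cite{EL}. We include it for completeness.

\begin{proposition}\label{prop:matching}
Let $\mu\in\mathcal M$ and suppose $\tmu(A)=\tmu(B)$. Then there is a bijective Borel $\Sigma_1$-map from a $\tmu$-conull Borel subset of $A$ to a $\tmu$-conull Borel subset of $B$.
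\end{proposition}

\begin{proof}
Put $b=\tmu(A)$. Form a bipartite graph on disjoint copies of $A$ and $B$ by joining $x$ to the points of $\Sigma_1x$. A Borel matching preserves $\tmu$, so its unmatched sets on the two sides have the same measure $u$.

We claim that $u\le2^{-j}b$ if there is no augmenting path of length at most $4j+1$. Allow every edge to be traversed from $A$ to $B$, and the matching edges also from $B$ to $A$. A shortest walk from an unmatched vertex of $A$ to one of $B$ is an augmenting path. Let $A_i\subset A$ be the set reachable from the unmatched part of $A$ in at most $2i$ steps. For $i<j$, all neighbors of $A_i$ are matched, and their partners lie in $A_{i+1}$. Lemma \ref{lem:expansion} gives $\tmu(A_j)\ge\min(2^ju,2b/3)$. The same bound holds for the set $B_j\subset B$ from which the unmatched part of $B$ is reachable in at most $2j$ steps. If $2^ju>b$, then $B_j$ and the neighborhood of $A_j$ both have measure at least $2b/3$, so they meet. This gives an augmenting path of length at most $4j+1$, and the claim follows.

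Starting with the empty matching, we construct Borel matchings $\mathsf M_0,\mathsf M_1,\dots$ such that $\mathsf M_j$ has no augmenting path of length at most $4j+1$. Color the paths of at most that length with finitely many colors, in a Borel way, so that intersecting paths get different colors. This is possible because a Borel graph of bounded degree has a finite Borel coloring \cite[Proposition 4.6]{KST}. Beginning with the previous matching, cycle through the colors forever, each time flipping all currently augmenting paths of the given color. A flip through a vertex permanently matches a new vertex within distance $4j+1$ of it. So each vertex is affected finitely often, and the limit is the required $\mathsf M_j$.

For $j\ge1$, the paths flipped between $\mathsf M_{j-1}$ and $\mathsf M_j$ start at distinct vertices of $A$ left unmatched by $\mathsf M_{j-1}$. Their union therefore has measure at most $(4j+2)2^{1-j}b$. These bounds are summable, and the measure of the unmatched set tends to zero. By the Borel--Cantelli lemma, almost every vertex eventually has a fixed partner.
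\end{proof}

\section{Ehrhart Equivalence Implies Borel Equidecomposability}\label{sec:proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The conditions are necessary because $G$ preserves denominators and volume. Conversely, suppose $\ehr_A=\ehr_B$.

We first match the rational points. For this step we may assume that $A$ and $B$ are Borel, by replacing $A$ with $(\Int A)\cup(A\cap\Q^n)$, and likewise $B$. The two sets contain equally many points of each denominator $q$. For $q\ge q_0$, Proposition \ref{prop:matching} with $\mu=\mu_q$ matches all these points by a $\Sigma_1$-map, and $\Sigma_1$ does not depend on $q$. Only finitely many points have denominator less than $q_0$. We move them one at a time, using that $G$ is transitive on the points of each denominator. Thus $A\cap\Q^n$ and $B\cap\Q^n$ are equidecomposable with finitely many countable pieces.

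For (1), apply Corollary \ref{cor:null} to each $G$-orbit $N$ of irrational points. The finite set $\Sigma_0$ is the same for all orbits. Choosing one bijection for each orbit gives a bijective $\Sigma_0$-map $A\setminus\Q^n\to B\setminus\Q^n$.

For (2), apply Proposition \ref{prop:matching} with $\mu=\lambda$. Let $N$ be the union of the $G$-orbits of the irrational points of $A$ and of $B$ left unmatched. It is an invariant Borel null set. The matching restricts to a bijection $A\setminus(N\cup\Q^n)\to B\setminus(N\cup\Q^n)$, and Corollary \ref{cor:null} gives a bijection $A\cap N\to B\cap N$. Together with the bijection on rational points, these form a Borel equidecomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $A$ and $B$ be Ehrhart equivalent. Each contains a corner at every one of its points, so both are full. Their boundaries are null, so they have the same volume. They are compact, so $D(A)=D(B)$. Theorem \ref{thm:main2} gives a Borel equidecomposition, with pieces $A_i$ and maps $g_i$. The converse is clear.

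For the last assertion, choose compact sets $K_i\subset A_i\cap\Int A\cap g_i^{-1}(\Int B)$ of total volume greater than $\vol(A)-\eta$. They have pairwise disjoint open neighborhoods $U_i\subset\Int A$ whose images $g_iU_i$ are pairwise disjoint subsets of $\Int B$. Choose finitely many open rational cubes, of total volume greater than $\vol(A)-\eta$, whose closures are disjoint and each lie in some $U_i$. Remove the cubes from $A$, and their images under the corresponding $g_i$ from $B$. The remaining sets are compact, full, Ehrhart equivalent and of equal volume. Apply Theorem \ref{thm:main2} to them.
\end{proof}

\subsection{Polytopes of Lower Dimension}

Below full dimension there is just one further invariant.

\begin{corollary}
Two convex rational polytopes $A,B\subset\R^n$ of dimension $d\ge2$ are Borel equidecomposable if and only if they are Ehrhart equivalent and some element of $G$ sends the affine hull of $A$ to that of $B$.
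\end{corollary}

\begin{proof}
Let $L$ and $L'$ be the affine hulls. Some point of $A$ lies on no proper rational affine subspace of $L$. If $g\in G$ sends this point into $B$, then $gL=L'$. This proves necessity.

Conversely, after applying elements of $G$, we may assume $L=L'=\R^d\times\{z\}$ with $z\in\Q^{n-d}$. Let $q$ be the denominator of $z$, and write $A=A'\times\{z\}$ and $B=B'\times\{z\}$. The elements $(x,y)\mapsto(Ux+U'y+v,y)$ of $G$ induce the whole group $GL_d(\Z)\ltimes\frac1q\Z^d$ on $L$. Moreover $\ehr_{qA'}(t)=\ehr_A(qt)=\ehr_{qB'}(t)$. Apply Theorem \ref{thm:main1} to $qA'$ and $qB'$.
\end{proof}

\subsection{The Hypotheses Cannot Be Dropped}

\begin{example}[dimension one]
The intervals $[\frac15,\frac65]$ and $[\frac25,\frac75]$ are Ehrhart equivalent. The orbit $\pm\frac15+\Z$ meets the first in three points and the second in two. So they admit no equidecomposition of any kind.
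\end{example}

\begin{example}[empty interior]
Turner and Wu also stated Conjecture \ref{conj} for arbitrary bounded planar sets. That version fails for two Ehrhart equivalent segments which they consider, the hypotenuses of $T_{(1,2)}$ and $T_{(1,4)}$. An irrational point of the first lies on only one rational line. A map in $G$ sending it into the second would send the line $x+y=\frac15$ to the line $x+y=\frac25$. This is impossible, since $\frac15\not\equiv\pm\frac25\pmod\Z$.
\end{example}

\begin{example}[no corner]
Let $K$ be a convex body with no lattice point, and let $x_1,x_2,\dots$ be irrational points tending to $0$. Put $B=K\cup\{0\}$ and $A=B\cup\{x_1,x_2,\dots\}$. These compact sets have non-empty interior, the same Ehrhart function and the same volume, and $D(A)=D(B)$. Each $g\in G$ sends only finitely many $x_i$ into $B$. So $A$ and $B$ are not finitely equidecomposable.
\end{example}

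\section{Further Questions}\label{sec:questions}

\begin{enumerate}
\item For rational polytopes, can the finitely many pieces in Theorem \ref{thm:main1} be made Jordan measurable, or countable unions of relatively open rational simplices? Our construction gives neither. By \cite{TW}, finite unions are impossible in general.

\smallskip

\item How many Borel pieces are needed for $T_{(1,2)}$ and $T_{(1,4)}$? Is there an explicit equidecomposition with few pieces?

\smallskip

\item What replaces Theorem \ref{thm:main2} for compact sets that have a cusp at a rational point and no corner anywhere on its orbit?
\end{enumerate}

\end{document}
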